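\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{\mathscr{F}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{{\bf Dichotomy for Soft Counting Constraints over Finite Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sum-of-Product computations with complex weights are now classified on every finite domain. Much less is known when the weights lie in a finite field, where cancellation creates new algorithms and the usual tools for proving hardness are unavailable.

We prove a complexity dichotomy for counting CSP over every finite field, on every finite domain, for constraint functions of any arity that have no zeros. More generally, we allow zeros imposed by unary conditions and by bijections between variables. Each such problem is either computable in polynomial time or $\#_p$P-hard, where $p$ is the characteristic, and the criterion is decidable. The tractable side contains a family in which cancellation modulo $p$ forces the values of some variables, so that arbitrary phases in these variables do no harm. One algorithm solves all the tractable problems, by collapsing the instance to a quadratic Gauss sum. The hardness proof rests on a rigidity theorem: a symmetry of order $p$ that mixes two copies of a collapsed instance splits off a Gaussian direct factor. Functions with arbitrary patterns of zeros are not classified here.
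\end{abstract}

\section{Introduction}

A counting constraint satisfaction problem (\#CSP) asks for a sum, over all assignments to a set of variables, of a product of local weights. The classification program seeks to determine the complexity of this sum for every choice of local functions. For complex weights it has reached its goal. \#CSP is classified on every finite domain~\cite{Bul,DR,CC}, with a decidable criterion~\cite{LM}. In the broader Holant framework, Cai, Lu and Xia~\cite{CLX} discovered the local affine functions and classified the real Boolean problems with pinning. The restrictions were then removed one at a time~\cite{Bac,SC,LMW}, and Zhou~\cite{Zhou} has recently treated complex weights on every finite domain.

The picture is far less complete in positive characteristic, that is, for counting modulo a prime $p$. The Boolean domain was classified by Faben~\cite{Fab} and, with weights, by Guo, Huang, Lu and Xia~\cite{GHLX}. On larger domains the published classifications that we know concern unweighted relations. Bulatov and Kazeminia proved the conjecture of Faben and Jerrum~\cite{FJ} on graph homomorphisms~\cite{BK}, and began the study of general relational structures~\cite{KB}. Weights bring in exponential sums, which were already a major part of the classification of graph homomorphisms over $\mathbb R$ and $\mathbb C$~\cite{GGJT,CCL}. Those proofs use absolute values, the positivity of sums of squares, and polynomial interpolation. A fixed finite field offers none of these.

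It also offers new algorithms. Take the domain of size seven consisting of all $x=(c,s,t)\in\{0,1\}^3$ except $(0,1,1)$, and the three functions
\[
(-1)^{s},\qquad (-1)^{t},\qquad (-1)^{c_1c_2c_3}.
\]
The last has three arguments and reads the first bit of each. No permutation of the domain other than the identity preserves these functions, and the third is a cubic phase. One would expect hardness, and the problem is indeed hard modulo every prime $p\ge5$.

Now work modulo $3$. Suppose that the first function is applied $i$ times to a variable, and the second $j$ times. Summing over $s$ and $t$ gives the values $c=0$ and $c=1$ the weights
\[
1+(-1)^i+(-1)^j\qquad\text{and}\qquad\bigl(1+(-1)^i\bigr)\bigl(1+(-1)^j\bigr).
\]
These are $3$ and $4$ if $i$ and $j$ are both even, and are $\pm1$ and $0$ otherwise. Modulo $3$, exactly one of them survives. So every bit $c$ is forced, and the cubic phases are merely evaluated at one point.

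The construction can be stacked. On a power of this domain, let the bits $c$ of one level decide how often the signs $(-1)^s$ and $(-1)^t$ are applied at the next level. Summing level by level evaluates a circuit of parity and NOR gates. The outputs can in turn choose the coefficients of a quadratic Gauss sum on a further coordinate. All these problems are tractable modulo $3$, and a dichotomy has to account for them.

\subsection{Our Results}

A function has \emph{product support} if the set where it is nonzero can be described by conditions $x_i\in D'$, for subsets $D'$ of the domain, and conditions $x_j=\sigma(x_i)$, for injective partial maps $\sigma$. Its nonzero values are arbitrary. The main examples are the \emph{soft} constraints, which have no zeros at all. They give all exponential sums $\sum_x\omega^{P(x)}$ in which $P$ is a sum of local terms, and all spin systems with nonzero interactions. Unary functions also have product support. On the Boolean domain the permitted supports are those of the product type functions $\mathscr P$ in~\cite{CLX}.

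\begin{theorem}\label{thm:intro}
Let $K$ be any finite field, of characteristic $p$. Let $\F$ be a finite set of $K$-valued functions with product support on any finite domain. Then $\CSP(\F)$ is either computable in polynomial time or $\#_p$P-hard. The criterion is decidable.
\end{theorem}

There is no restriction on the arities, on symmetry, or on the size of the domain relative to $p$, and no auxiliary functions are assumed.

Both sides of the dichotomy have short descriptions. First one removes automorphisms of order $p$ from the domain, in the standard way. The algorithm then repeatedly merges values of a variable that no constraint distinguishes, and deletes values whose weight has become zero. We call $\F$ \emph{collapsible} if what remains is always a quadratic Gauss sum. If a single instance leaves anything else, we show that one binary gadget and two unary gadgets encode the weighted count of independent sets in bipartite graphs. The existence of these three gadgets is the decidable criterion.

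Theorem~\ref{thm:intro} falls short of a classification of all counting CSPs modulo $p$, because it does not allow arbitrary supports. In particular it neither contains nor follows from the theorem of Bulatov and Kazeminia on unweighted graphs. The restriction concerns only the given functions. Their partial sums can vanish in complicated patterns, and the proof makes essential use of this.

\subsection{Techniques by Examples}

The seven-element example shows the main difficulty. A function that looks hard may only distinguish two sets of values $B$ and $B'$, of which one always has total weight zero. To prove hardness we need a gadget $u$ for which both totals $u[B]$ and $u[B']$ are nonzero.

The product $u[B]u[B']$ is a partition function for two independent copies of the model. We call this doubled model the \emph{square}. In characteristic $2$ we square the weights of the second copy, so that the product becomes $u[B]u[B']^2$. A counting argument in the style of Lov\'asz~\cite{Lov} shows that the product can vanish for all gadgets only if the square has a symmetry of order $p$. Automorphisms of powers were used for modular counting in~\cite{BK}.

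Such symmetries do occur after all indistinguishable values have been merged. Let $K=\mathbb F_{16}$, let $\omega$ be a primitive fifth root of unity, and take the function $\omega^{xy}$ on $\mathbb Z_5$. Its square is $\omega^{xy+2x'y'}$, which is preserved by the involution
\[
(x,x')\longmapsto(3x+3x',\,4x+2x').
\]
This resembles the rotation invariance of two independent Gaussian variables. The theorems of Kac--Bernstein and Darmois--Skitovich say that such an invariance characterizes Gaussians; see~\cite{Fel} for versions on groups. Our rigidity theorem, Lemma~\ref{lem:split}, shows that every symmetry of order $p$ is linear, and that the part it moves is a Gaussian direct factor. We set that factor aside and work with the rest.

It remains to replace interpolation. Suppose that a gadget lets us multiply a weight $\beta$ by any element of a nontrivial subgroup $\Lambda\le K^*$. If $1+\beta\Lambda$ were again a coset of $\Lambda$, then adding up its elements would give $|\Lambda|=0$ in $K$, which is false. Arguments of this kind show that summation eventually produces a zero. Starting from a cubic phase, they produce a NAND constraint.

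\section{Preliminaries}

Throughout, $K$ is a field with $q$ elements and characteristic $p$. Functions have positive arity and take values in $K$.

\begin{definition}[\#CSP]
Let $\F$ be a finite set of functions on a finite domain $D$. An instance $I$ of $\CSP(\F)$ has a set of variables and a list of constraints, each a function of $\F$ applied to a tuple of variables. The output $Z(I)$ is the sum, over all assignments, of the product of the constraints. In $\CSP^c(\F)$ the tuples may also contain elements of $D$, called constants.
\end{definition}

A problem is $\#_p$P-hard if counting the satisfying assignments of a CNF formula modulo $p$ reduces to it by a polynomial time Turing reduction. We often use Dedekind's lemma: distinct homomorphisms from a monoid to the multiplicative monoid of $K$ are linearly independent.

An \emph{automorphism} of $\F$ is a permutation of $D$ that preserves every function in $\F$. We say that $\F$ is \emph{$p$-rigid} if it has no automorphism of order $p$. The next lemma is the weighted form of results in~\cite{FJ,BK}.

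\begin{lemma}\label{lem:pin}
\emph{(a)} Restricting $\F$ to the fixed points of an automorphism of order $p$ does not change $Z(I)$ for any instance $I$.

\emph{(b)} If $\F$ is $p$-rigid, then $\CSP^c(\F)\le_{\rm T}\CSP(\F)$.
\end{lemma}

\begin{proof}
(a) The automorphism acts on assignments and preserves their weights. Every orbit has size $1$ or $p$.

(b) Replace each constant $a$ by a new variable $y_a$. For $\varphi:D\to D$, let $Z_\varphi$ be the value with $y_a=\varphi(a)$ for all $a$. For each $f\in\F$ and each tuple $\ba$, add $k_{f,\ba}\ge0$ copies of the constraint $f(y_{\ba})$. By identifying the $y_a$ according to each partition of $D$ and applying M\"obius inversion, we can compute
\[
\sum_{\varphi\ \text{bijective}}Z_\varphi\prod_{f,\ba}f(\varphi\ba)^{k_{f,\ba}}.
\]
Each product is a monoid homomorphism in the vector $k$. It equals the one for the identity exactly when $\varphi$ is an automorphism. By Dedekind's lemma, a fixed linear combination over finitely many $k$ gives $\sum_{\varphi\in\mathrm{Aut}(\F)}Z_\varphi=|\mathrm{Aut}(\F)|\,Z(I)$. The order of the group is nonzero in $K$.
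\end{proof}

We write $\F^*$ for a $p$-rigid set obtained by repeating the restriction in (a). Restriction preserves product support. If the domain becomes empty, every instance with a variable has value zero.

\begin{definition}[Quadratic function]
Let $A$ be a finite abelian group and $Q:A\to K^*$. Put $\Delta_sQ(x)=Q(x+s)/Q(x)$. We say that $Q$ is quadratic if $\Delta_{s_1}\Delta_{s_2}\Delta_{s_3}Q=1$ for all $s_1,s_2,s_3$. Then
\[
B(x,y)=\frac{Q(x+y)Q(0)}{Q(x)Q(y)}
\]
is a character in each argument. The radical of $Q$ is $R=\{r:B(r,\cdot)=1\}$.
\end{definition}

If the exponent of $A$ divides $q-1$, then $|A|\ne0$ in $K$, all characters of $A$ take values in $K$, and Fourier inversion holds over $K$.

\begin{lemma}\label{lem:gauss}
Let $Q$ be quadratic on a group $A$ of exponent dividing $q-1$.

\emph{(a)} $\sum_xQ(x)\ne0$ if and only if $Q$ is constant on its radical.

\emph{(b)} If $A$ is a product of $n$ groups of bounded size and $Q$ can be evaluated in time polynomial in $n$, then so can $\sum_xQ(x)$.
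\end{lemma}

\begin{proof}
Assume $Q(0)=1$. (a) Translation by $r\in R$ multiplies the sum by $Q(r)$. Conversely, if $Q=1$ on $R$, then
\[
\sum_xQ(x)\sum_yQ(y)^{-1}=\sum_dQ(d)\sum_yB(d,y)=|A||R|\ne0.
\]

(b) We follow the recursion in~\cite[Lemma 2.8]{Zhou}. If $B=1$, we are summing a character. Otherwise choose a generator $x$ with $\chi=B(x,\cdot)\ne1$. Let $H=\ker\chi$, and let $m$ be the order of $\chi(x)$. The sum over a coset $r+H$ is $Q(r)T(r)$, where $T(r)=\sum_{h\in H}Q(h)B(r,h)$.

We have $T(r+x)=T(r)$. Translating $h$ by $mx\in H$ shows that $T(r)=0$ unless $Q(mx)\chi(r)^m=1$. There are at most $q-1$ cosets. Those that satisfy this equation, if any, are $r+jx+H$ for one $r$ and $0\le j<m$. The total is then $T(r)\sum_jQ(r+jx)$, and we recurse once, on the proper subgroup $H$. Kernels and orders of subgroups are computed by linear algebra modulo $q-1$.
\end{proof}

\section{Collapsible Languages}\label{sec:collapse}

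The algorithm changes the domain of each variable separately, so it needs a slightly more general kind of instance.

\begin{definition}[System]
In a system $S$, each variable $v$ has a finite set $X_v$ with a distinguished element $0$, and a weight $w_v:X_v\to K$. Each constraint $c$ is a nowhere zero function $f_c$ of one or more distinct variables. The value of $S$ is
\[
Z(S)=\sum_x\prod_vw_v(x_v)\prod_cf_c(x).
\]
\end{definition}

We write $f_c(x,\ba)$ when the variable under discussion has value $x$ and the other variables of $c$ have values $\ba$.

\subsection{Algorithm}

Let $\F$ have product support, and let $I$ be an instance. We first \emph{contract} $I$ to a system. Join two variables if a support condition $x_j=\sigma(x_i)$ of some constraint relates them. Each connected component $C$ becomes one variable of weight $1$. Its set $X_C$ consists of the assignments to $C$ that satisfy all the support conditions on $C$. Such an assignment is determined by its value at any one variable, so $|X_C|\le|D|$. Every constraint becomes a nowhere zero function of the components that it meets. This preserves the value.

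A \emph{step} at a variable $v$ has three parts.
\begin{enumerate}
\item \emph{Normalize.} For each constraint $c$ on $v$, put $m_c(x)=f_c(x,\mathbf0)$. Divide $f_c$ by $m_c(x_v)$ and multiply $w_v$ by $m_c$.
\item \emph{Merge.} Call $a,b\in X_v$ \emph{twins} if $f_c(a,\cdot)=f_c(b,\cdot)$ for every constraint $c$ on $v$. Replace each class of twins by one element, whose weight is the sum of their weights.
\item \emph{Delete.} Remove the elements of weight zero. Choose a new element $0$ if necessary.
\end{enumerate}
Each part preserves the value. We perform steps as long as some step would shrink a set $X_v$. If a set is ever empty, the answer is $0$. Otherwise we finish with one more step at each variable.

Two elements are merged by a step exactly when their slices are proportional in every constraint. Normalizing other variables does not affect this, so the last pass shrinks nothing. It leaves a system with the following properties, which we call \emph{reduced}.
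\begin{enumerate}
\item[(R1)] All weights are nonzero.
\item[(R2)] Each $f_c$ equals $1$ whenever at most one argument differs from $0$.
\item[(R3)] There are no twins.
\end{enumerate}
For $n$ variables there are $O(n|D|)$ steps.

\begin{definition}[Gaussian system]
A reduced system is Gaussian if each $X_v$ has an abelian group structure, with identity $0$, such that all $w_v$ and all $f_c$ are quadratic.
\end{definition}

There is only one candidate for these groups. In a reduced system, let $U_v$ be the multiplicative group of functions on $X_v$ generated by
\begin{equation}\label{eq:gen}
x\longmapsto f_c(x,\ba)/f_c(0,\ba),
\end{equation}
for all constraints $c$ on $v$ and all $\ba$. Let $A_v=\mathrm{Hom}(U_v,K^*)$, written additively. Each $x\in X_v$ defines an element $\chi\mapsto\chi(x)$ of $A_v$. By (R3) this identifies $X_v$ with a subset of $A_v$. The subset contains $0$ and generates $A_v$, and $U_v$ is the character group of $A_v$.

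\begin{lemma}\label{lem:canon}
In a Gaussian system, $X_v=A_v$ as groups.
\end{lemma}

\begin{proof}
If $f_c$ is quadratic with bicharacter $B$, then by (R2) the function~\eqref{eq:gen} is $B((x,\mathbf0),(0,\ba))$. This is a character of $X_v$. So the inclusion $X_v\subseteq A_v$ is a homomorphism, and its image generates $A_v$.
\end{proof}

Thus $x+y$ must be the unique element $z$ with $\chi(z)=\chi(x)\chi(y)$ for all the generators~\eqref{eq:gen}. We can therefore test in polynomial time whether a reduced system is Gaussian. If it is, Lemma~\ref{lem:gauss}(b) evaluates it.

\begin{definition}[Collapsible]
A set $\F$ with product support is collapsible if every run of this procedure, on every instance, ends with an empty set or with a Gaussian system.
\end{definition}

We have proved the following.

\begin{theorem}\label{thm:alg}
If $\F$ is collapsible, then $\CSP(\F)$ is computable in polynomial time.
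\end{theorem}

\subsection{Characterization}

The definition of collapsibility quantifies over all instances. We now give the finite test that will be used in the dichotomy.

A \emph{gadget} over $\F$ is an instance of $\CSP^c(\F)$ in which some variables are external. Summing over the other variables gives a function of the external ones, which we also call a gadget.

A \emph{weighted matrix} has a weight on each row and each column. To \emph{fold} it is to merge identical rows and add their weights, to delete a row of weight zero, or to do either of these to columns.

\begin{definition}[Hard triple]
A hard triple for $\F$ consists of unary gadgets $u,u'$ and a binary gadget $M$ such that $M$, with row weights $u$ and column weights $u'$, can be folded to
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$
with four nonzero weights.
\end{definition}

The next lemma concerns weighted independent sets in bipartite graphs. For $K=\mathbb F_p$ their hardness is due to G\"obel, Lagodzinski and Seidel~\cite{GLS}. We need every finite field.

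\begin{lemma}\label{lem:bis}
If $\F$ has a hard triple, then $\CSP^c(\F)$ is $\#_p$P-hard.
\end{lemma}

\begin{proof}
Given a bipartite graph, put $u$ on each left vertex, $u'$ on each right vertex and $M$ on each edge. Folding does not change the resulting sum. So we may work with Boolean variables on two sides, with a NAND constraint on each edge and a nonzero weight for each value.

Call $\gamma\in K^*$ a \emph{left activity} if some bipartite graph with a root on the left has partial sums $\lambda$ and $\lambda\gamma$ for the root values $0$ and $1$, where $\lambda\ne0$. Let $L$ be the set of left activities, and define $R$ likewise on the right. Both sets are nonempty. Any vertex can be given any activity of its side, at the cost of a known nonzero factor.

\emph{First, $-1\in L\cup R$.} Suppose not. Attaching a right vertex of activity $\delta$ to a left vertex divides the activity of the latter by $1+\delta$. Hence $1+R$ lies in the group $G_L=\{\lambda\in K^*:\lambda L=L\}$, and $|R|\le|G_L|\le|L|$. By symmetry all four of $L,R,G_L,G_R$ have the same size $n$. So $1+R=G_L$, and $R$ is a coset of $G_R$. If $n=1$ this gives $0\in R$. If $n>1$, both $R$ and $G_L$ have sum zero, so $n=0$ in $K$. That is impossible, since $n$ divides $q-1$.

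Say $-1\in L$. Summing over a left vertex of activity $-1$ adjacent to $y$ and $y'$ gives the constraint $y\vee y'$. So OR is available between right vertices.

\emph{Next, $-1\in R$.} Suppose not. Attaching by OR a right vertex of activity $\delta$ multiplies an activity by $\lambda_\delta=(1+\delta)/\delta$. So $\lambda_\delta R=R$ for all $\delta\in R$. In particular $\lambda_\delta\delta=1+\delta\in R$, and hence $R+1=R$. The additive group $\{t:R+t=R\}$ contains $1$ and is closed under multiplication by $\lambda_\delta$. It therefore contains the field $\mathbb F_p(\lambda_\delta)$, and so contains $-\delta$. This again gives $0\in R$, a contradiction.

Summing over a right vertex of activity $-1$, joined by OR to $y_1,\dots,y_k$, gives $-\mathrm{NAND}(y_1,\dots,y_k)$. Binary OR and NAND together give disequality. Represent each variable of a CNF formula by two unequal right vertices of the same activity, and each clause by a NAND. All satisfying assignments then have the same known nonzero weight.
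\end{proof}

\begin{lemma}\label{lem:decide}
Given $K$ and $\F$, one can decide whether $\F$ has a hard triple.
\end{lemma}

\begin{proof}
It suffices to compute the finite set of tables of binary gadgets, since unary gadgets are a special case. We test polynomial identities on copies of a gadget, as is done over $\mathbb C$ in~\cite{LM,Zhou}. For a table $g_0$, the polynomial
\[
P(g)=\prod_{z\in D^2}\bigl(1-(g(z)-g_0(z))^{q-1}\bigr)
\]
is nonzero exactly when $g=g_0$. Let $J$ be a gadget with set of internal variables $V$. A monomial of degree $m$ in its table is a sum over maps $V\to D^m$. Write $P(J)$ for the value of $P$ at the table of $J$, and $P^{\rm inj}(J)$ for the same expression with each sum restricted to injective maps.

Then $P(J)=\sum_\theta P^{\rm inj}(J/\theta)$, where $\theta$ ranges over the partitions of $V$. By M\"obius inversion, $P^{\rm inj}(J)$ is an integer combination of the $P(J/\theta)$. Also $P^{\rm inj}(J)=0$ when $|V|>n=|D|^{(q-1)|D|^2}$. So if $P$ vanishes on all gadgets with at most $n$ internal variables, it vanishes on all gadgets. No constraint needs to be repeated more than $q-1$ times, and the search is finite.
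\end{proof}

\section{Complexity dichotomy theorem}

\begin{theorem}\label{thm:main}
Let $\F$ be a finite set of functions with product support. If $\F^*$ has a hard triple, then $\CSP(\F)$ is $\#_p$P-hard. Otherwise $\F^*$ is collapsible, and $\CSP(\F)$ is computable in polynomial time.
\end{theorem}

With Lemma~\ref{lem:decide}, this gives Theorem~\ref{thm:intro}. The first assertion follows from Lemmas~\ref{lem:pin} and~\ref{lem:bis}. For the second, by Theorem~\ref{thm:alg} we only need to show that a run ending in a non-Gaussian system yields a hard triple. This takes the rest of the section.

\subsection{Notations}

A \emph{gadget over a system $S$} has variables, each of which has a variable $v$ of $S$ as its \emph{type} and ranges over $X_v$. Its constraints are copies of constraints of $S$. Each position is filled by a variable of the right type or by a constant. Internal variables are summed with their weights $w_v$, while external variables carry no weight.

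Gadgets are closed under products, substitution of constants, identification of variables of the same type, and weighted summation. The power $g^{q-1}$ is the indicator of the support of $g$. The power $g^{q-2}$ is $1/g$ on that support, so we may divide by a gadget wherever it is nonzero. A hard triple over $S$ is defined as before, except that the row weights are $w_vu$ and the column weights are $w_{v'}u'$, where $v$ and $v'$ are the two external types.

\begin{definition}[Bundle and port]
A bundle is a finite list of typed variables. The weight $w(x)$ of an assignment $x$ to a bundle is the product of the weights of its entries. A port is a nonempty set of assignments to a bundle that is the support of a gadget. For a gadget $u$ on a bundle and a set $B$ of assignments, put $u[B]=\sum_{x\in B}w(x)u(x)$.
\end{definition}

The set of all assignments to a bundle is a port, and a product of ports is a port. A gadget $M$ on two bundles is \emph{rectangular} if
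\[
M(a,c),\ M(a,d),\ M(b,c)\ne0\quad\Longrightarrow\quad M(b,d)\ne0.
\]

Put $e=1$ if $p$ is odd, and $e=2$ if $p=2$. In both cases $t\mapsto t^e$ is an automorphism of the field $K$. For any function $h$, write
\[
\tilde h(x,x')=h(x)\,h(x')^e.
\]

\begin{definition}[Square]
The square of a reduced system $S$ has sets $X_v\times X_v$, weights $\tilde w_v$ and constraints $\tilde f_c$. A symmetry is a family $\pi=(\pi_v)$ of permutations of these sets that preserves all $\tilde w_v$ and $\tilde f_c$, and fixes every diagonal element $(a,a)$. We say that $S$ is square-rigid if the group of symmetries has order prime to $p$.
\end{definition}

If a gadget defines $g$ over $S$, then the same gadget defines $\tilde g$ over the square, with each constant $a$ read as $(a,a)$. Hence every symmetry preserves $\tilde g$.

If $S'$ and $G$ have the same variables and the same scopes of constraints, their \emph{product} $S'\times G$ is formed by multiplying the sets, the weights and the functions. Every gadget over $S'\times G$ has the form $g'\otimes g''$, with $g'$ a gadget over $S'$ and $g''$ a gadget over $G$.

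\subsection{Regularization Lemmas}

The first lemma allows us to work entirely with the final system.

\begin{lemma}\label{lem:transfer}
If a system reached by the algorithm from an instance $I$ over $\F$ has a hard triple, then $\F$ has a hard triple.
\end{lemma}

\begin{proof}
We undo the operations one at a time.

Consider merging and deleting at $v$. Read a gadget over the new system as a gadget over the old one, choosing representatives for its constants. Its function is constant on the twin classes in each external variable of type $v$. It induces the former function, because each internal sum can be grouped by twin classes. So the weighted matrix of the old triple folds to that of the new one.

Consider normalizing at $v$. Each $m_c$ is a gadget over the old system, and so is $f_c/m_c$. Attaching every $m_c$ once to each internal variable of type $v$ reproduces the new weight. If the row or column type is $v$, we also multiply the corresponding unary gadget by $\prod_cm_c$. The weighted matrix is unchanged.

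Finally consider contraction. Fix an element of each set $X_C$. Replace a variable of type $C$ by a fresh copy of the component $C$. For each constraint of $I$ that meets $C$, add $q-1$ copies of it, with the variables outside $C$ set to their values in the fixed elements. The product of these constraints is the indicator of $X_C$. For an external variable of type $C$, leave one chosen variable of the copy external; it determines the others. We obtain the same weighted matrix, with additional rows and columns of weight zero.
\end{proof}

The next lemma is the rigidity theorem.

\begin{lemma}\label{lem:split}
Every reduced system $S$ is a product $S'\times G$ of reduced systems, where $S'$ is square-rigid and $G$ is Gaussian.
\end{lemma}

\begin{proof}
Suppose that the square has a symmetry $\pi$ of order $p$. We split off a Gaussian factor in which some set has more than one element. The lemma then follows by induction, since a product of Gaussian systems is Gaussian.

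\medskip\noindent\emph{The symmetry is linear.}
Fix $v$, and write $X,U,A$ for $X_v,U_v,A_v$. Consider the functions
\[
z\longmapsto\tilde f_c(z,\mathbf z)/\tilde f_c((0,0),\mathbf z)\qquad(z\in X\times X),
\]
for all constraints $c$ on $v$ and all values $\mathbf z$ of the other variables in the square. Each has the form $\chi(x)\chi'(x')^e$, with $\chi,\chi'$ as in~\eqref{eq:gen}. By (R2) either factor can be made trivial, so these functions generate $U\times U$. Composition with $\pi_v$ permutes them, since $\pi$ preserves $\tilde f_c$ and fixes $(0,0)$. By duality, $\pi_v$ extends to an automorphism of the group $A\times A$.

This automorphism fixes the diagonal. The functions with $\mathbf z$ diagonal are unchanged by $\pi_v$, so it also preserves $x+ex'$. Hence there is an endomorphism $T$ of $A$ such that
\[
\pi_v(x,x')=(x-eT\delta,\ x'+T\delta),\qquad\delta=x'-x.
\]
The difference $\delta$ is mapped to $g\delta$, where $g=1+(1+e)T$. Since $\pi_v^p=1$, we have $T(1+g+\dots+g^{p-1})=0$.

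\medskip\noindent\emph{The sets split.}
Put $N=TA$. On $N$ we have $1+g+\dots+g^{p-1}=0$. The left side is congruent to $p$ modulo $g-1$, and $p$ is invertible on $A$. So $g-1=(1+e)T$ is invertible on $N$. Thus both $T$ and $1+e$ are invertible on $N$, and $A=\ker T\oplus N$.

The map $\pi_v$ is the identity on the $\ker T$ components. On the $N$ components it is
\[
(y,y')\longmapsto(\alpha y+\beta y',\ \gamma y+\eta y'),\qquad
\alpha=1+eT,\quad\beta=-eT,\quad\gamma=-T,\quad\eta=1+T.
\]
We claim that $\alpha,\beta,\eta$ are invertible on $N$. For $\beta$ this is clear. If $p$ is odd, then $\alpha=\eta=(1+g)/2$, and $1+g$ divides $1+g^p=2$, which is invertible on $N$. If $p=2$, then $g=-1$ on $N$, so $3T=-2$, $3\alpha=-1$ and $3\eta=1$.

The set $X$ is closed under $(x,x')\mapsto x+\beta(x'-x)$, where $\beta=-eT$ acts on all of $A$. By iteration it is closed under $(x,x')\mapsto x+\beta^k(x'-x)$ for every $k\ge1$. Some power of $\beta$ is the projection onto $N$ along $\ker T$. Therefore $X=X'\times Y$, with $X'\subseteq\ker T$ and $Y\subseteq N$.

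The set $Y$ contains $0$, generates $N$, and satisfies $\alpha Y+\beta Y\subseteq Y$. Taking one summand to be $0$ gives $\alpha Y=Y$ and $\beta Y=Y$. So $Y$ is closed under addition, and $Y=N$. Since $\pi\ne1$, we have $N\ne0$ for some $v$.

\medskip\noindent\emph{The functions split.}
Let $h$ be a weight or a constraint. Write its argument as $(a,y)$, with $a$ in the product of the sets $X'$ and $y$ in the product of the groups $N$. Let $\alpha,\beta,\gamma,\eta$ act coordinatewise. Invariance of $\tilde h$ says that
\begin{equation}\label{eq:KB}
h(a,y)\,h(a',y')^e=h(a,\alpha y+\beta y')\,h(a',\gamma y+\eta y')^e.
\end{equation}
Divide this by the same equation with $a=0$. The ratio $\rho(y)=h(a,y)/h(0,y)$ satisfies $\rho(y)=\rho(\alpha y+\beta y')$, so it is constant. Hence $h(a,y)=h'(a)h''(y)$, where $h'(a)=h(a,0)$ and $h''(y)=h(0,y)/h(0,0)$.

Now~\eqref{eq:KB} holds with $h''$ in place of $h$. Take differences in the variables $(y,y')$ along the three directions
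\[
(s_1,0),\qquad(s_2,-\beta^{-1}\alpha s_2),\qquad(s_3,-\eta^{-1}\gamma s_3).
\]
They remove the second, third and fourth factors respectively. What remains is $\Delta_{s_1}\Delta_{s_2}\Delta_{s_3}h''=1$, so $h''$ is quadratic.

The functions $h'$ and $h''$ define the two factors. Both inherit (R1) and (R2). Twins in either factor would give twins in $S$, so both satisfy (R3).
\end{proof}

Square-rigidity rules out the cancellation that we saw in the introduction.

\begin{lemma}\label{lem:alive}
Let $S$ be reduced and square-rigid. Let $X,Y$ be ports, and let $M$ be a gadget on their bundles. Assume that some $y_0\in Y$ has $M(x,y_0)=1$ for all $x\in X$. Partition $X$ according to the rows $M(x,\cdot)|_Y$. Then for any two classes $B,B'$ there is a gadget $u$, supported in $X$, with $u[B]\ne0$ and $u[B']\ne0$.
\end{lemma}

\begin{proof}
Put $E=B\times B'$. The column $y_0$ shows that $E$ is a class of identical rows of $\tilde M$ on $(X\times X)\times(Y\times Y)$. Every symmetry preserves $\tilde M$, $X\times X$ and $Y\times Y$, so it permutes these classes. Fix $z^*\in E$. Then the symmetries $\pi$ with $\pi z^*\in E$ form the stabilizer of $E$. Their number is prime to $p$.

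We also note that the square has no twins. Indeed, by (R2) the slices of $\tilde f_c$ at $(x,x')$ determine the slices of $f_c$ at $x$ and at $x'$.

Build a gadget $u$ whose variables are labeled by elements of the square. The external variables are labeled by the entries of $z^*$. For each type $v$ and each off-diagonal $z\in X_v\times X_v$, take $n_z\ge1$ internal variables labeled $z$. A constant $a$ is labeled $(a,a)$. For each way $t$ to fill the positions of a constraint with these variables and constants, take $k_t\ge0$ copies of it. Then
\[
u[B]\,u[B']^e=\sum_\varphi\ \prod_\omega\tilde w(\varphi(\omega))\prod_t\tilde f_t(\varphi)^{k_t}.
\]
Here $\omega$ ranges over all the variables, and $\varphi$ over their assignments in the square whose external part lies in $E$.

Suppose that this vanishes for all $n$ and $k$. By Dedekind's lemma in $k$, the sum of $\prod_\omega\tilde w(\varphi(\omega))$ vanishes over those $\varphi$ for which every $\tilde f_t(\varphi)$ has the same value as under the labeling.

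Take such a $\varphi$. For each off-diagonal $z$, choose an internal variable labeled $z$ and let $\pi z$ be its value. Let $\pi$ fix the diagonal. Then $\pi$ preserves every $\tilde f_c$. If $\pi z=\pi z'$, then $z$ and $z'$ are twins. So $\pi$ is a family of permutations. If $\omega$ is any variable, with label $z$, then
\[
\tilde f_c(\varphi(\omega),\pi\mathbf z)=\tilde f_c(z,\mathbf z)=\tilde f_c(\pi z,\pi\mathbf z)
\]
for all $c$ and $\mathbf z$. Hence $\varphi(\omega)=\pi z$. Conversely, each family $\pi$ of permutations that fixes the diagonal, preserves the $\tilde f_c$ and has $\pi z^*\in E$ gives one such $\varphi$. Summing over these families,
\[
\sum_\pi\tilde w(\pi z^*)\prod_z\tilde w(\pi z)^{n_z}=0\qquad\text{for all }n_z\ge1.
\]
By Dedekind's lemma in the exponents $n_z-1$, we may restrict the sum to those $\pi$ that also preserve the weights. These are the symmetries with $\pi z^*\in E$. All their terms are equal and nonzero, and their number is prime to $p$. This is a contradiction.

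So some $u$ has $u[B]u[B']\ne0$. Multiply it by the indicator of $X$.
\end{proof}

\subsection{Systems in Which Every Gadget Is Rectangular}

In this subsection $S$ is reduced and square-rigid, and every gadget on two bundles is rectangular. We prove that $S$ is Gaussian.

\begin{definition}[Phase]
An $r$-phase consists of ports $Y_1,\dots,Y_r$, points $a_i\in Y_i$, and a gadget $t$ on the $r$ bundles. On $Y_1\times\dots\times Y_r$ we require that $t$ has no zeros, is not identically $1$, and equals $1$ whenever $y_i=a_i$ for some $i$.
\end{definition}

Fixing some arguments, at a point where $t\ne1$, turns an $r$-phase into a phase with fewer arguments. We first show that phases with three arguments generate longer ones.

\begin{lemma}\label{lem:double}
If there is an $r$-phase with $r\ge3$, then there is a $(2r-2)$-phase.
\end{lemma}

\begin{proof}
Let $t$ be the phase. For $z\in Y_2\times\dots\times Y_r$, let $\theta_z$ be the function $t(\cdot,z)$ on $Y_1$. Let $U$ be the group generated by these functions. Each $y\in Y_1$ defines a character $\theta\mapsto\theta(y)$ of $U$. Two points define the same character exactly when their rows in $t$ are equal, and there are at least two different rows.

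The column $z=(a_2,\dots,a_r)$ is identically $1$. So Lemma~\ref{lem:alive} gives a gadget $u$, supported in $Y_1$, such that
\[
g(\theta)=\sum_{y\in Y_1}w(y)u(y)\theta(y)\qquad(\theta\in U)
\]
is a combination of distinct characters with at least two nonzero coefficients. Thus $g$ is neither zero nor a multiple of a character. For fixed $\theta$, the function $g(\theta\theta_z\theta_{z'})$ of $(z,z')$ agrees on the ports with a gadget.

Suppose $g(\theta)\ne0$, and let $z=(y_2,\dots,y_r)$. If we replace $y_2$ by $a_2$, or $y_3$ by $a_3$, or both, then $\theta_z$ becomes $1$. Rectangularity in these two arguments gives $g(\theta\theta_z)\ne0$. Since the $\theta_z$ generate $U$, the function $g$ has no zeros.

As $g$ is not a multiple of a character, one of its second differences along the generators is nontrivial. So for some $\theta$ the function
\[
t'(z,z')=\frac{g(\theta\theta_z\theta_{z'})\,g(\theta)}{g(\theta\theta_z)\,g(\theta\theta_{z'})}
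\]
is not identically $1$. It equals $1$ whenever one of its $2r-2$ arguments is the corresponding point $a_i$. Hence it is a $(2r-2)$-phase.
\end{proof}

\begin{lemma}\label{lem:nophase}
There is no $3$-phase.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:double}, there are $r$-phases for all $r$. We extract from them a Boolean AND phase of every arity, and then a gadget that is not rectangular.

\medskip\noindent\emph{One port suffices.}
Given an $r$-phase, choose a point $(b_1,\dots,b_r)$ of its ports where $t\ne1$. In the $i$th bundle, identify any two variables that have the same type and the same values in both $a_i$ and $b_i$. The result is still an $r$-phase. Each bundle now has at most $\sum_v|X_v|^2$ variables, so there are finitely many possibilities for $(Y_i,a_i)$. By the pigeonhole principle, and by fixing arguments, there is one pair $(Y,a)$ that carries an $r$-phase on $Y^r$ for every $r$.

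\medskip\noindent\emph{A Boolean phase.}
For $W\subseteq Y\setminus\{a\}$, an \emph{$r$-witness} is a gadget that on $Y^r$ has no zeros, is not identically $1$, and equals $1$ outside $W^r$. The set $Y\setminus\{a\}$ has $r$-witnesses for all $r$. Let $W$ be a minimal set with this property; it is nonempty. An $r$-witness gives witnesses with fewer arguments by fixing arguments. So there is an $r_0$ such that no set $W\setminus\{b\}$, with $b\in W$, has an $r_0$-witness.

Let $r\ge2$. Start with a witness $t$ for $W$ that has $r+2r_0|W|$ arguments, all unmarked. For an ordered pair of unmarked arguments and a point $b\in W$, form
\[
t'(y,\dots)=t(y,y,\dots)/t(y,b,\dots).
\]
This has one argument fewer, and equals $1$ unless $y\in W\setminus\{b\}$. If $t'$ is not identically $1$, replace $t$ by $t'$ and mark the argument $y$ with $b$.

Each mark is used fewer than $r_0$ times, since otherwise fixing the other arguments gives an $r_0$-witness for $W\setminus\{b\}$. So the process stops with at least $r$ unmarked arguments. At that point $t(y,y,\dots)=t(y,b,\dots)$ for every ordered pair of them and every $b\in W$. Hence $t$ does not change when an unmarked argument varies within $W$.

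Fix all but $r$ unmarked arguments, at a point where $t\ne1$. With $\kappa$ the indicator of $W$, we obtain on $Y^r$ the function
\begin{equation}\label{eq:and}
\lambda^{\kappa(y_1)\cdots\kappa(y_r)},\qquad\lambda\in K^*\setminus\{1\}.
\end{equation}
Some $\lambda$ occurs for infinitely many $r$, and hence for all $r$.

\medskip\noindent\emph{A zero appears.}
Let $\Lambda$ be the set of $\lambda\in K^*$ for which the function in~\eqref{eq:and} agrees on $Y^r$ with a gadget, for every $r$. It is a nontrivial group. Apply Lemma~\ref{lem:alive} to the case $r=2$. We get a gadget $u$ supported in $Y$ for which both $u[W]$ and $u[Y\setminus W]$ are nonzero. Put $\beta=u[W]/u[Y\setminus W]$.

For $\mu,\lambda\in\Lambda$, consider the gadget
\[
\sum_yw(y)u(y)\,\mu^{\kappa(y)}\lambda^{\kappa(y)\kappa(y_1)\cdots\kappa(y_r)}.
\]
Up to the factor $u[Y\setminus W]$, it equals $1+\beta\mu\lambda$ on $W^r$ and $1+\beta\mu$ on the rest of $Y^r$.

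If $-1\in\beta\Lambda$, choose $\lambda\ne1$ and $\mu$ with $\beta\mu\lambda=-1$. For $r=2$ the gadget is then not rectangular, contrary to our assumption. Otherwise take $\mu=1$ and divide the gadget by its value at $(a,\dots,a)$. This shows that $(1+\beta\lambda)/(1+\beta)\in\Lambda$ for all $\lambda\in\Lambda$. So $1+\beta\Lambda=(1+\beta)\Lambda$. Summing both sets gives $|\Lambda|=0$ in $K$, which is impossible.
\end{proof}

Lemma~\ref{lem:nophase} has the following consequence. If a gadget $h$ has no zeros on a product of three ports, then its alternating product over any box $\{a_1,b_1\}\times\{a_2,b_2\}\times\{a_3,b_3\}$ in these ports is $1$. Otherwise that product, as a function of $(b_1,b_2,b_3)$, would be a $3$-phase.

\begin{lemma}\label{lem:gaussian}
The system $S$ is Gaussian.
\end{lemma}

\begin{proof}
Fix $v$. Extend $w_v$ by zero to $A_v$, and let $\hat w(\chi)=\sum_xw_v(x)\chi(x)$ for $\chi\in U_v$. This function is not identically zero.

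In the generators~\eqref{eq:gen}, replace the constants $\ba$ by external variables. Multiply together $|U_v|$ copies of this gadget for each constraint on $v$, each copy with its own new variables. We obtain a bundle $y$ and a gadget $\chi_y(x)$ such that $y\mapsto\chi_y$ is onto $U_v$. It follows that $\hat w(\chi\chi_{y_1}\cdots\chi_{y_k})$ is a gadget in $y_1,\dots,y_k$, for all $k$ and all $\chi\in U_v$.

Rectangularity for $k=2$ shows that the support of $\hat w$ is closed under $(\chi,\chi',\chi'')\mapsto\chi'\chi^{-1}\chi''$. So it is a coset $\chi_0C$ of a subgroup $C$. The set $P=\{y:\chi_y\in C\}$ is a port, being the support of $\hat w(\chi_0\chi_y)$. For $\theta\in C$, the gadget $\hat w(\chi_0\theta\chi_{y_1}\chi_{y_2}\chi_{y_3})$ has no zeros on $P^3$. By the consequence above,
\[
Q(\theta)=\hat w(\chi_0\theta)/\hat w(\chi_0)
\]
is quadratic on $C$. Let $B$ be its bicharacter and $R$ its radical. Fourier inversion gives
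\[
w_v(x)\chi_0(x)=\frac{\hat w(\chi_0)}{|U_v|}\sum_{\theta\in C}Q(\theta)\theta(x)^{-1}.
\]
By Lemma~\ref{lem:gauss}(a), this is nonzero exactly when $Q(\theta)=\theta(x)$ for all $\theta\in R$. By (R1), the set of such $x$ is $X_v$. It contains $0$, so $Q=1$ on $R$ and $X_v$ is the subgroup annihilated by $R$. Since $X_v$ generates $A_v$, we have $X_v=A_v$ and $R=\{1\}$.

Consequently there is a homomorphism $\phi:A_v\to C$ with $\theta(x)^{-1}=B(\phi(x),\theta)$ for all $\theta\in C$. The last sum equals
\[
\sum_{\theta\in C}\frac{Q(\theta\phi(x))}{Q(\phi(x))}=\frac{1}{Q(\phi(x))}\sum_{\theta\in C}Q(\theta).
\]
Thus $w_v$ is quadratic.

Finally, take a third difference of a constraint $f_c$ along three directions, each lying in a single argument. If two directions lie in the same argument, the difference is $1$, because the functions~\eqref{eq:gen} are characters of $A_v$. If they lie in three different arguments, it is $1$ by the consequence of Lemma~\ref{lem:nophase}. Such directions generate the whole group, so $f_c$ is quadratic.
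\end{proof}

\subsection{Putting Things Together}

We next put a non-rectangular gadget into a standard form. A similar passage to minimal definable sets is used in~\cite{BK}.

\begin{lemma}\label{lem:nand}
Suppose that a system has a gadget that is not rectangular. Then it has ports $X=X_0\sqcup X_1$ and $Y=Y_0\sqcup Y_1$, with all four parts nonempty, and a gadget $M$ that is $0$ on $X_1\times Y_1$ and $1$ on the rest of $X\times Y$. Moreover, the value of any one variable of either bundle determines the part to which a point of that port belongs.
\end{lemma}

\begin{proof}
Consider a $0$-$1$ valued gadget $M$ and ports $X,Y$ such that $M$ is not rectangular on $X\times Y$. Such a choice exists, by taking a $(q-1)$th power. Minimize first the number of variables in the two bundles, and then $|X|+|Y|$. Take $a,b\in X$ and $c,d\in Y$ with $M(a,c)=M(a,d)=M(b,c)=1$ and $M(b,d)=0$.

The set $\{x\in X:M(x,c)=1\}$ is a port containing $a$ and $b$. By minimality it is $X$. Likewise row $a$ is identically $1$ on $Y$. Let $X_0$ and $Y_0$ be the sets of all-one rows and columns, and let $X_1$ and $Y_1$ be their complements.

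For $x\in X_1$, the port $Y_x=\{y\in Y:M(x,y)=1\}$ is a proper subset of $Y$ and contains $c$. So $M$ is rectangular on $X\times Y_x$. Because of row $a$ and column $c$, it is identically $1$ there. Hence $Y_x=Y_0$, and $M$ has the stated form.

If a point of $X_0$ and a point of $X_1$ agreed in some variable, we could replace that variable by a constant and keep a non-rectangular gadget. This contradicts minimality. The same holds for $Y$.
\end{proof}

\begin{lemma}\label{lem:final}
Every reduced system that is not Gaussian has a hard triple.
\end{lemma}

\begin{proof}
Write $S=S'\times G$ as in Lemma~\ref{lem:split}. Then $S'$ is not Gaussian. By Lemma~\ref{lem:gaussian}, it has a gadget that is not rectangular. We need two facts about the factor $G$.

\emph{Characters are available.} For any character $\psi$ of the group of a type $v$ in $G$, the function $1\otimes\psi$ is a gadget over $S$. Indeed, by Lemma~\ref{lem:canon}, $\psi$ is a product of generators~\eqref{eq:gen} of $G$. Use the same generators in $S$, with the $S'$ component of every constant equal to $0$. By (R2) their $S'$ components are $1$.

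\emph{Every gadget over $G$ is rectangular.} Such a gadget is $\sum_yQ(x,y)$, with $Q$ quadratic. The radical $R$ of $Q(x,\cdot)$ does not depend on $x$. By Lemma~\ref{lem:gauss}(a), the sum is nonzero exactly when $Q(x,r)=Q(x,0)$ for all $r\in R$. The ratio $Q(x,r)/Q(x,0)$ is a constant times a character of $x$. So the support is empty or a coset.

Read the non-rectangular gadget of $S'$ as a gadget over $S$. Its $G$ component, at the external point $0$, is the sum of a nowhere zero function over a finite abelian group. Some Fourier coefficient of that function is nonzero. So we can make this sum nonzero by attaching characters to the internal variables. Thus $S$ has a non-rectangular gadget. Take $M$, $X$ and $Y$ from Lemma~\ref{lem:nand}.

These factor as $M=M'\otimes M''$, $X=X'\times X''$ and $Y=Y'\times Y''$, where $X'$ and $Y'$ are ports of $S'$. On $X''\times Y''$, the gadget $M''$ has a row and a column without zeros. Being rectangular, it has no zeros there. So $X_i=X'_i\times X''$ and $Y_j=Y'_j\times Y''$, where $(M')^{q-1}$ is $0$ on $X'_1\times Y'_1$ and $1$ on the rest of $X'\times Y'$.

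Lemma~\ref{lem:alive} gives a gadget over $S'$ with nonzero totals on both $X'_0$ and $X'_1$. Read it over $S$. By the same Fourier argument, we can attach characters to its internal and external variables so that its $G$ component has a nonzero total on $X''$. After multiplication by the indicator of $X$, we have a gadget $u$ supported in $X$ with $u[X_0]u[X_1]\ne0$. In the same way we get $u'$ supported in $Y$ with $u'[Y_0]u'[Y_1]\ne0$.

Now sum out every variable of the two bundles except the first one of each. Let $u_1(\xi)$, $u'_1(\zeta)$ and $M_1(\xi,\zeta)$ be the results for $u(x)$, $u'(y)$ and $u(x)u'(y)M(x,y)$. The values $\xi$ and $\zeta$ determine the parts. So $M_1(\xi,\zeta)$ is $0$ if both parts have index $1$, and is $u_1(\xi)u'_1(\zeta)$ otherwise.

Give $M_1^{q-1}$ the row weights $wu_1$ and the column weights $wu'_1$. Delete the rows and columns of weight zero, and merge the identical ones. The result is $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, with weights $u[X_0],u[X_1]$ and $u'[Y_0],u'[Y_1]$. Hence $(u_1,u'_1,M_1^{q-1})$ is a hard triple.
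\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\F^*$ has a hard triple, then $\CSP^c(\F^*)$ is $\#_p$P-hard by Lemma~\ref{lem:bis}. By Lemma~\ref{lem:pin}, so is $\CSP(\F)$.

Suppose that $\F^*$ is not collapsible. Then some run ends in a reduced system that is not Gaussian. This system has a hard triple by Lemma~\ref{lem:final}, and so does $\F^*$ by Lemma~\ref{lem:transfer}. Therefore, if $\F^*$ has no hard triple, it is collapsible. In that case Theorem~\ref{thm:alg} and Lemma~\ref{lem:pin}(a) give the algorithm.
\end{proof}

The proof shows that one instance with a non-Gaussian outcome certifies hardness for a $p$-rigid set. For the example of the introduction with $p\ge5$, take a single cubic constraint on three distinct variables. Each variable collapses to two values, of weights $3$ and $4$, and $(-1)^{c_1c_2c_3}$ is not quadratic. This proves the hardness claimed there. The same observation gives an explicit answer for spin systems without proportional rows.

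\begin{corollary}
Let $M$ be a symmetric matrix over $K$ with no zero entries, no two proportional rows, and no automorphism of order $p$. If its index set $D$ has an abelian group structure for which $M$ is quadratic on $D\times D$, then $\CSP(\{M\})$ is computable in polynomial time. Otherwise it is $\#_p$P-hard.
\end{corollary}

\begin{proof}
Suppose that the group structure exists. Since no two rows are proportional, the characters $x\mapsto M(x,y)M(0,0)/(M(x,0)M(0,y))$ separate the points of $D$. So the exponent of $D$ divides $q-1$, and Lemma~\ref{lem:gauss}(b) applies.

Otherwise run the algorithm on one constraint with two distinct variables, using the same element $0$ for both. Nothing is merged or deleted. If the outcome were Gaussian, its two group structures would coincide, by Lemma~\ref{lem:canon} and the symmetry of $M$. Then $M$ would be quadratic, being the product of the normalized constraint and the two weights. So the outcome is not Gaussian, and the problem is hard.
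\end{proof}

\end{document}
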